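\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\newtheorem*{thmi}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Q}{\mathsf{Qcoh}}
\DeclareMathOperator{\M}{\mathsf{Mod}}
\DeclareMathOperator{\grM}{\mathsf{grMod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
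\newcommand{\e}{\varepsilon}

\title{\textbf{Tangent bundles of projective\\ tensor categories: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Brandenburg showed that the tangent tensor category of a projective bundle over a cocomplete linear tensor category is $\M(\Sym\Omega^1)$, and deduced that passing to quasi-coherent modules preserves tangent bundles of projective morphisms. We give a short, self-contained proof in the same generality. A cocycle defines a pairing of rank one over the dual numbers. We read off the corresponding deformation from this pairing, and a Nakayama lemma shows that it is invertible. For schemes we also weaken the hypothesis of finite presentation to finite type.
\end{abstract}

\section{Introduction}

\subsection{Background}

The tangent bundle $T(X/S)=\Spec\Sym\Omega^1_{X/S}$ of an $S$-scheme $X$ is characterized by natural bijections
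\begin{equation}\label{classical}
\Hom_S(Y,T(X/S))\cong\Hom_S(Y[\e],X),
\end{equation}
where $\e^2=0$ (\cite[16.5]{EGAIV}). In his thesis \cite{Bra14}, Brandenburg transfers this to cocomplete tensor categories. The \emph{tangent tensor category} $T(\D/\C)$ of a tensor functor $\C\to\D$ is defined, if it exists, by natural equivalences
\[\Hom_\C(T(\D/\C),\A)\simeq\Hom_\C(\D,\A[\e]).\]
He computes it for projective bundles, and singles this out as probably the most non-trivial result of the thesis. It is the theorem we reprove.

The task is to classify first-order deformations of an invertible quotient. For sheaves one can do this locally. The category $\A$, however, has no open covers, and it need not have kernels or internal homs. The proof in \cite[Section 5.12]{Bra14} is therefore a global calculation in six steps. Step 4 rests on an identity in five variables which was found by computer, and Step 6 proves invertibility by a long direct verification of the universal property of a cokernel.

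Tangent tensor categories are taken up again in \cite[Section 7]{Bra20}. The methods of that paper, localization at idals and gluing along covers, are designed for locally finitely presentable tensor categories and quasi-compact quasi-separated schemes. For arbitrary cocomplete tensor categories we know of no proof other than the original one.

\subsection{Results}

The terminology is recalled in Section \ref{prelim}.

\begin{thmi}[Tangent bundles, {\cite[Section 5.12]{Bra14}}]\leavevmode
\begin{enumerate}
\item Let $\C$ be a cocomplete linear tensor category and $E\in\C$. Assume that $\D=\P^\otimes_\C(E)$ exists, with universal quotient $x:E\to\O(1)$. Let $\Omega^1\in\D$ be the cokernel of
\begin{gather*}
\delta:\Lambda^3E\otimes\O(-3)\to\Lambda^2E\otimes\O(-2),\\
a\wedge b\wedge c\mapsto x(a)\,b\wedge c-x(b)\,a\wedge c+x(c)\,a\wedge b.
\end{gather*}
Then $T(\D/\C)$ exists, and $T(\D/\C)\simeq\M(\Sym\Omega^1)$.
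\item Let $S$ be any scheme, let $E\in\Q(S)$ be of finite type, and let $X\subseteq\P(E)$ be a closed subscheme. Then
\[T\bigl(\Q(X)/\Q(S)\bigr)\simeq\Q\bigl(T(X/S)\bigr).\]
\end{enumerate}
\end{thmi}

In \cite{Bra14} the second part is proven for $E$ of finite presentation.

Here is the idea. After twisting, we have to deform a quotient $s:E\to\O$ along a cocycle $\lambda$. The cocycle condition implies that the $2\times2$ minors of the pairing $\beta=s\otimes s+\e\lambda$ vanish. We define the deformation $t:E[\e]\to\K_\lambda$ by the relation
\[\beta(a,b)\,t(c)=\beta(a,c)\,t(b).\]
Then $\beta$ descends to $\K_{-\lambda}\otimes_\e\K_\lambda\to\O[\e]$. This is the identity modulo $\e$, so it is an isomorphism by a Nakayama lemma. The same lemma gives uniqueness, and symtriviality can be read off from the relation. These three observations replace Steps 6, 4 and 5 of the original proof. In the second part the Yoneda Lemma identifies the tangent bundle, so that the Euler and conormal sequences of schemes are not needed.

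\subsection{Acknowledgements}

Several ingredients come from earlier work. We include their proofs. Lemma \ref{good}, Corollary \ref{discrete}, the first part of Lemma \ref{nakayama} and the cocycle of a deformation are from \cite[Sections 4.8 and 5.12]{Bra14}, as are the reductions of the Main Theorem to Theorem \ref{deform} and of closed subschemes to projective bundles. The pairing $\beta$ occurs there in Step 6, although it is not used to define $\K_\lambda$. Our relation and the argument for symtriviality follow the treatment of the Segre embedding in \cite[Section 5.10.3]{Bra14}. The second part of Lemma \ref{nakayama} is an analogue of a standard fact about flat modules (\cite[Lemma 3.3]{Sch68}). Proposition \ref{proj} is proven in \cite{Bra11} for $\P^n$ and in \cite[Section 5.10.1]{Bra14} for $E$ of finite presentation. Our proof of it uses graded modules, an approach due to Dolan (see \cite{Bra11}), and adapts the arguments on local functors in \cite{BC14}.

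\section{Preliminaries}\label{prelim}

\textbf{1.} Everything is linear over a fixed commutative ring. From now on a \emph{tensor category} is a cocomplete linear symmetric monoidal category in which $\otimes$ is linear and cocontinuous in each variable. Its unit is $\O$. A \emph{tensor functor} is linear, cocontinuous and strong symmetric monoidal. Given tensor functors $\C\to\D$ and $\C\to\A$, we write $\Hom_\C(\D,\A)$ for the category of tensor functors $\D\to\A$ equipped with an isomorphism making the triangle commute. A \emph{regular epimorphism} is a cokernel of some morphism. Tensor functors and the functors $M\otimes-$ preserve epimorphisms and regular epimorphisms.

\textbf{2.} We use element notation. A formula in which every variable occurs once in every term denotes a morphism on a tensor product, and reordering variables means composing with a symmetry. Values of morphisms to $\O$ are written as scalars. An epimorphism $s:E\to\O$ may be \emph{cancelled}: if $h:N\to M$ satisfies $s(a)h(n)=0$, which means $h\circ(s\otimes N)=0$, then $h=0$.

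\textbf{3.} As in \cite[Section 5.12]{Bra14}, $\Lambda^nE$ is the universal antisymmetric quotient of $E^{\otimes n}$. We do not assume that $2$ is invertible. For modules the usual exterior powers give the same $\Omega^1$, because $\delta(a\wedge a\wedge c)=x(c)\,a\wedge a$.

\textbf{4.} An object $\L$ is \emph{symtrivial} if the symmetry of $\L\otimes\L$ is the identity. A \emph{line object} is a symtrivial invertible object. Line objects are stable under tensor products, inverses and tensor functors. A \emph{line quotient} of $E$ is a regular epimorphism $s:E\to\L$ onto a line object. Morphisms of line quotients are morphisms under $E$. We may \emph{twist} $s$ to $E\otimes\L^{\otimes-1}\to\O$. This does not affect formulas in element notation, since permutations act trivially on the tensor powers of $\L^{\otimes-1}$.

\textbf{5.} For $E\in\C$, the projective bundle $\P^\otimes_\C(E)$ is a tensor category over $\C$ with a universal line quotient $x:E\to\O(1)$ of the image of $E$. Thus, for every $H:\C\to\A$, the functor $G\mapsto G(x)$ is an equivalence from $\Hom_\C(\P^\otimes_\C(E),\A)$ to the category of line quotients of $H(E)$.

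\textbf{6.} Let $B$ be a commutative algebra in $\D$. Tensor functors $F:\M(B)\to\A$ are equivalent to pairs consisting of a tensor functor $G:\D\to\A$ and an algebra homomorphism $G(B)\to\O$ (\cite[Section 4]{Bra11}, where the construction is credited to Lurie). Indeed, $F$ gives $G=F(-\otimes B)$ and the image of the multiplication of $B$, while a pair gives $F(M)=G(M)\otimes_{G(B)}\O$. These constructions are mutually inverse because
\[G(N\otimes B)\otimes_{G(B)}\O\cong G(N),\qquad (M\otimes B)\otimes_{B\otimes B}B\cong M.\]
For $B=\Sym N$ the homomorphism amounts to a morphism $G(N)\to\O$. For $B=\O/I$ it amounts to the condition that $G$ kills $I\to\O$.

\textbf{7.} The tensor category $\A[\e]$ of modules over $\O[\e]=\O\oplus\O\e$ consists of objects $M\in\A$ with an endomorphism $\e$ of square zero. Its tensor product is written $\otimes_\e$. The forgetful functor is conservative and right adjoint to the tensor functor $M\mapsto M[\e]=M\oplus M\e$. Accordingly we identify morphisms on $M[\e]$ with their restrictions to $M$. We write $p:M\to\overline M$ for the cokernel of $\e$. The \emph{reduction} $M\mapsto\overline M=M\otimes_\e\O$ is a tensor functor $\A[\e]\to\A$. Since $\e^2=0$, there is a unique $i:\overline M\to M$ with $ip=\e$.

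\section{Line objects}

Let $\A$ be a tensor category.

\begin{lemma}[Presentation of the unit]\label{good}
A regular epimorphism $s:E\to\O$ is a cokernel of
\[\kappa:E\otimes E\to E,\quad a\otimes b\mapsto s(a)b-s(b)a.\]
\end{lemma}

\begin{proof}
Clearly $s\kappa=0$. Let $s$ be a cokernel of $r:N\to E$, and assume $h\kappa=0$. Then $s(a)h(r(n))=s(r(n))h(a)=0$. Cancelling $s$ gives $hr=0$, so $h$ factors uniquely through $s$.
\end{proof}

\begin{cor}[Discreteness]\label{discrete}
There is at most one morphism between two line quotients of $E$, and it is an isomorphism.
\end{cor}

\begin{proof}
Uniqueness is clear. Let $\phi:\L\to\L'$ satisfy $\phi s=s'$. After twisting, $\L'=\O$. If $s'$ is a cokernel of $r$, then $\phi$ is a cokernel of $sr$. Now apply Lemma \ref{good} to $\phi$. Here $\kappa=0$, since $\L$ is symtrivial.
\end{proof}

\begin{lemma}[Nakayama]\label{nakayama}
Let $\K\in\A[\e]$ be invertible.
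\begin{enumerate}
\item The morphism $i:\overline\K\to\K$ is a kernel of $p:\K\to\overline\K$ in $\A$.
\item If $g:M\to\K$ is a morphism in $\A[\e]$ whose reduction is an isomorphism, then $g$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $\K=\O[\e]$, the morphism $i$ is a kernel of $p$ in $\A[\e]$, where $\e$ acts by zero on $\O$. Apply the equivalence $\K\otimes_\e-$ and then the forgetful functor, which is a right adjoint.

2. After tensoring with $\K^{\otimes-1}$ we have $\K=\O[\e]$. Use $\overline g$ to identify $\overline M$ with $\O$. Then $g=(p,r):M\to\O\oplus\O\e$ for some $r:M\to\O$. Since $g$ commutes with $\e$, we have $rip=r\e=p$, hence $ri=\id$. Moreover $p$ is a cokernel of $ip$, hence of $i$. So $i$ is a split monomorphism with cokernel $p$ and retraction $r$. By the splitting lemma, which holds in any additive category, $(p,r)$ is an isomorphism.
\end{proof}

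\section{Tangent tensor categories}

\begin{defi}[Cocycles]
Let $s:E\to\L$ be a line quotient. A \emph{cocycle} is an antisymmetric morphism $\lambda:E\otimes E\to\L^{\otimes2}$ such that
\begin{equation}\label{cocycle}
s(a)\lambda(b,c)=s(b)\lambda(a,c)-s(c)\lambda(a,b)
\end{equation}
as morphisms $E^{\otimes3}\to\L^{\otimes3}$. A \emph{deformation} of $s$ is a line quotient $t:E[\e]\to\K$ in $\A[\e]$ whose reduction is isomorphic to $s$. The isomorphism is unique, and we treat it as an identity.
\end{defi}

\begin{thm}[Deformations]\label{deform}
Let $\A$ be a tensor category and $E\in\A$. The category of line quotients of $E[\e]$ is equivalent to the category of line quotients of $E$ equipped with a cocycle. The equivalence is compatible with tensor functors.
\end{thm}

Let us first deduce the first part of the Main Theorem.

\begin{proof}[Proof of the Main Theorem, part 1]
Let $H:\C\to\A$ be a tensor functor. An object of $\Hom_\C(\D,\A[\e])$ amounts to a line quotient of $H(E)[\e]$, hence to a line quotient $s:H(E)\to\L$ with a cocycle. The quotient $s$ amounts to some $G\in\Hom_\C(\D,\A)$. By definition, a cocycle is a morphism $\Lambda^2H(E)\otimes\L^{\otimes-2}\to\O$ which kills $G(\delta)$, that is, a morphism $G(\Omega^1)\to\O$. By paragraph 6 of Section \ref{prelim}, these pairs form the category $\Hom_\C(\M(\Sym\Omega^1),\A)$. All these equivalences are natural in $\A$.
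\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]\leavevmode

\textbf{1. Step: The cocycle of a deformation.} Let $t:E[\e]\to\K$ be a line quotient with reduction $s:E\to\L$. On $E$ we have $pt=s$ and $\e t=is$. The morphism $s(a)\otimes t(b)-s(b)\otimes t(a)$ is killed by $\L\otimes p$, because $\L$ is symtrivial. By Lemma \ref{nakayama}, $\L\otimes i$ is a kernel of $\L\otimes p$. Hence there is a unique $\lambda_t:E\otimes E\to\L^{\otimes2}$ with
\begin{equation}\label{lambda}
s(a)\otimes t(b)-s(b)\otimes t(a)=(\L\otimes i)\,\lambda_t(a,b).
\end{equation}
This characterization is preserved by isomorphisms, by tensor functors and by twisting. In view of Corollary \ref{discrete}, it remains to fix $s$ and to show that $t\mapsto\lambda_t$ is a bijection from isomorphism classes of deformations of $s$ to cocycles. We twist so that $\L=\O$.

Since $i$ is a monomorphism, $\lambda_t$ is antisymmetric. It also satisfies \eqref{cocycle}: after applying $i$, the right hand side becomes
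\[s(b)\bigl(s(a)t(c)-s(c)t(a)\bigr)-s(c)\bigl(s(a)t(b)-s(b)t(a)\bigr),\]
which equals $s(a)\bigl(s(b)t(c)-s(c)t(b)\bigr)$.

\textbf{2. Step: The deformation of a cocycle.} For a cocycle $\lambda$ define
\[\beta=\beta_\lambda:E[\e]\otimes_\e E[\e]\to\O[\e],\quad\beta(a,b)=s(a)s(b)+\e\lambda(a,b).\]
Notice that $\beta_{-\lambda}(a,b)=\beta(b,a)$. We have
\begin{equation}\label{rankone}
\beta(a,b)\beta(d,c)=\beta(a,c)\beta(d,b).
\end{equation}
Indeed, the difference of the two sides is $\e$ times
\[s(a)\bigl(s(b)\lambda(d,c)-s(c)\lambda(d,b)\bigr)-s(d)\bigl(s(b)\lambda(a,c)-s(c)\lambda(a,b)\bigr),\]
and by \eqref{cocycle} both terms are equal to $s(a)s(d)\lambda(b,c)$.

Let $t_\lambda:E[\e]\to\K_\lambda$ be the cokernel in $\A[\e]$ of
\[\rho_\lambda:E^{\otimes3}[\e]\to E[\e],\quad a\otimes b\otimes c\mapsto\beta(a,b)\,c-\beta(a,c)\,b.\]
The reduction of $\rho_\lambda$ is $\kappa\circ(s\otimes E\otimes E)$. So the reduction of $t_\lambda$ is $s$, by Lemma \ref{good}.

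Equation \eqref{rankone} says that $\beta$ kills $\rho_\lambda$ in its second variable. After renaming the variables it also says that $\beta$ kills $\rho_{-\lambda}$ in its first variable. Hence $\beta=g\circ(t_{-\lambda}\otimes_\e t_\lambda)$ for some
\[g:\K_{-\lambda}\otimes_\e\K_\lambda\to\O[\e].\]
Reducing gives $s\otimes s=\overline g\circ(s\otimes s)$, so $\overline g=\id$. By Lemma \ref{nakayama}, $g$ is an isomorphism. Therefore $\K_\lambda$ is invertible, and $\beta$ is an epimorphism.

Since $t_\lambda\rho_\lambda=0$, the expression $\beta(a,b)\,t_\lambda(c)\otimes_\e t_\lambda(d)$ is invariant under the transpositions $(b\;c)$ and $(b\;d)$. So it is invariant under $(c\;d)=(b\;c)(b\;d)(b\;c)$. Cancelling the epimorphisms $\beta$ and $t_\lambda\otimes_\e t_\lambda$, we see that $\K_\lambda$ is symtrivial. Thus $t_\lambda$ is a deformation of $s$.

\textbf{3. Step: Bijectivity.} Let $t:E[\e]\to\K$ be any deformation and $\lambda$ any cocycle. Using \eqref{lambda}, $\e t=is$ and \eqref{cocycle}, we compute
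\begin{align*}
t\rho_\lambda(a,b,c)&=s(a)\bigl(s(b)t(c)-s(c)t(b)\bigr)+\lambda(a,b)\,\e t(c)-\lambda(a,c)\,\e t(b)\\
&=i\bigl(s(a)\lambda_t(b,c)+s(c)\lambda(a,b)-s(b)\lambda(a,c)\bigr)\\
&=i\bigl(s(a)\,(\lambda_t-\lambda)(b,c)\bigr).
\end{align*}
As $i$ is a monomorphism and $s$ may be cancelled, we have $t\rho_\lambda=0$ if and only if $\lambda_t=\lambda$. In particular, the cocycle of $t_\lambda$ is $\lambda$. Conversely, if $\lambda_t=\lambda$, then $t$ factors through $t_\lambda$. The resulting morphism $\K_\lambda\to\K$ reduces to the identity, so it is an isomorphism by Lemma \ref{nakayama}.
\end{proof}

\section{Comparison to schemes}

Let $S$ be a scheme, let $E\in\Q(S)$ be of finite type, and put $P=\P(E)$. Let $B=\Sym E$ with its usual grading, and let $\grM(B)$ be the tensor category of $\mathbb Z$-graded quasi-coherent $B$-modules. We use the following classical facts (\cite[3.2--3.4, in particular 3.3.5 and 3.4.4]{EGAII}). The functor
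\[q:\grM(B)\to\Q(P),\quad M\mapsto\widetilde M\]
is an exact tensor functor. It has a right adjoint $\Gamma_*$, and the counit $q\Gamma_*\to\id$ is an isomorphism.

\begin{prop}[Projective bundles]\label{proj}
The tautological quotient $E\to\O(1)$ exhibits $\Q(P)$ as $\P^\otimes_{\Q(S)}(E)$.
\end{prop}

\begin{proof}
Fix $H:\Q(S)\to\A$. All tensor functors are taken over $\Q(S)$.

\textbf{1. Step: Graded modules.} Let $\Theta$ be $\O_S$ placed in degree $1$. It is a line object, and every graded quasi-coherent $\O_S$-module $M$ is naturally isomorphic to $\bigoplus_nM_n\otimes\Theta^{\otimes n}$. So tensor functors from graded $\O_S$-modules to $\A$ are equivalent to the groupoid of line objects $\L\in\A$, via
\[M\mapsto\bigoplus_nH(M_n)\otimes\L^{\otimes-n}.\]
This functor respects the symmetries because $\L$ is symtrivial. Now apply paragraph 6 of Section \ref{prelim} to $B=\Sym(E\otimes\Theta)$. We find that tensor functors $\Phi:\grM(B)\to\A$ amount to line objects $\L$ with an arbitrary morphism $s:H(E)\to\L$. Put $J=E\otimes B(-1)$, and let $u:J\to B$ be the multiplication, with image $I=B_+$. Then $\Phi(u)$ is the twist of $s$.

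By Corollary \ref{discrete}, line quotients of $H(E)$ therefore form the full subcategory of those $\Phi$ for which $\Phi(u)$ is a regular epimorphism. This condition holds if $\Phi$ factors through $q$, since $q(u)$ is surjective. Conversely, assume that it holds.

\textbf{2. Step: $\Phi$ inverts every morphism which $q$ inverts.} First let $g:M\to N$ be injective with $IN\subseteq g(M)$, or surjective with $I\ker(g)=0$. In either case there is a morphism $h:J\otimes_BN\to M$ with
\[gh=u\otimes N,\qquad h\circ(J\otimes g)=u\otimes M.\]
Namely, $h(a\otimes n)$ is $g^{-1}(u(a)n)$ in the first case, and $u(a)m$ for any lift $m$ of $n$ in the second. Apply $\Phi$ to both equations. If $\Phi(g)k=0$, the second one gives $\Phi(u)\otimes k=0$, hence $k=0$. So $\Phi(g)$ is a monomorphism. By the first one, the regular epimorphism $\Phi(u)\otimes\Phi(N)$ factors through it. Hence $\Phi(g)$ is an isomorphism.

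Now let $g:M\to N$ be any morphism inverted by $q$. Over an affine open subset of $S$, its kernel and cokernel vanish after localization at each of finitely many generators of $E$. So each of their sections is killed by a power of $I$. Thus the graded submodules
\[K_j=\{m\in\ker(g):I^jm=0\},\qquad N_j=\{n\in N:I^jn\subseteq g(M)\}\]
exhaust $\ker(g)$ and $N$, respectively. They are quasi-coherent because $I$ is of finite type. The sequence $M=M/K_0\to M/K_1\to\cdots$ has colimit $g(M)=N_0$, and the sequence $N_0\to N_1\to\cdots$ has colimit $N$. We have just seen that $\Phi$ inverts every arrow in these sequences. So it inverts $g$.

\textbf{3. Step: Descent along $q$.} The canonical morphisms
\[B\to\Gamma_*\O_P,\quad\Gamma_*M\otimes_B\Gamma_*N\to\Gamma_*(M\otimes N),\quad\colim_j\Gamma_*M_j\to\Gamma_*\colim_jM_j\]
and the unit $\id\to\Gamma_*q$ are inverted by $q$, hence by $\Phi$. Therefore $\Phi\Gamma_*$ is a tensor functor, and the unit gives $\Phi\cong\Phi\Gamma_*q$. For every tensor functor $G$ on $\Q(P)$ the counit gives $Gq\Gamma_*\cong G$. Hence $G\mapsto Gq$ and $\Phi\mapsto\Phi\Gamma_*$ are inverse equivalences.
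\end{proof}

\begin{cor}[Points]\label{points}
If $W$ is affine over $P$ and $Y$ is any $S$-scheme, then pullback is an equivalence
\[\Hom_S(Y,W)\simeq\Hom_{\Q(S)}(\Q(W),\Q(Y)).\]
\end{cor}

\begin{proof}
Write $W=\Spec_P(A)$, so that $\Q(W)=\M(A)$. Line quotients in $\Q(Y)$ are the usual invertible quotients. By Proposition \ref{proj} and paragraph 6 of Section \ref{prelim}, both sides classify an $S$-morphism $f:Y\to P$ together with an algebra homomorphism $f^*A\to\O_Y$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part 2]
By Proposition \ref{proj} and part 1, the tangent tensor category of $\Q(P)$ over $\Q(S)$ is $\Q(V)$, where $V=\Spec_P\Sym\Omega^1$. Let $U:\Q(P)\to\Q(V)[\e]$ be the universal tensor functor. Then $G:\Q(V)\to\A$ corresponds to $G[\e]\circ U$, where $G[\e]$ applies $G$ to an object and to its endomorphism $\e$.

Let $I_X\subseteq\O_P$ be the ideal of $X$. The morphism $U(I_X)\to\O_V\oplus\O_V\e$ has two components $w_0,w_1:U(I_X)\to\O_V$. Let $Z\subseteq V$ be the closed subscheme cut out by their images. By paragraph 6 of Section \ref{prelim}, $G[\e]\circ U$ factors through $\Q(X)$ if and only if $G(w_0)=G(w_1)=0$, that is, if and only if $G$ factors through $\Q(Z)$. Hence
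\[T(\Q(X)/\Q(S))\simeq\Q(Z).\]

Both $Z$ and $X$ are affine over $P$, and $\Q(Y)[\e]=\Q(Y[\e])$ for every $S$-scheme $Y$. So Corollary \ref{points} yields, naturally in $Y$,
\begin{align*}
\Hom_S(Y,Z)&\simeq\Hom_{\Q(S)}(\Q(Z),\Q(Y))\\
&\simeq\Hom_{\Q(S)}(\Q(X),\Q(Y[\e]))\simeq\Hom_S(Y[\e],X).
\end{align*}
By \eqref{classical} and the Yoneda Lemma, $Z\cong T(X/S)$ over $S$.
\end{proof}

\end{document}
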